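\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\R}{{\bf R}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\cO}{{\cal O}}
\newcommand{\End}{\mathop{\rm End}}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\done}{\hfill$\Box$\medskip}

\title{Infinite Dimensional Hopf Algebras with Nearly Positive Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A basis of a Hopf algebra is nearly positive if the unit, counit, product and
coproduct have non-negative structure constants. Let $H$ be a real Hopf algebra
of countable dimension whose coradical is the coordinate ring of a reductive
group $K$ of positive dimension. We show that $H$ has a nearly positive basis if
and only if $K$ is not compact. We also determine all connected real linear
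algebraic groups whose coordinate rings have such bases, and construct such bases
for all real enveloping algebras and for Drinfel'd--Jimbo quantum groups of every
type at positive real $q\neq 1$. Finally, every Hopf algebra of countable
dimension is a tensor factor of one with a nearly positive basis.
\end{abstract}

\tableofcontents

\section{Introduction}

Lu, Yan and Zhu \cite{LYZ} proved that a finite dimensional Hopf algebra with a
basis in which all five structure maps are non-negative is the bicrossproduct
attached to a factorization $G=G_+G_-$ of a finite group. Colazzo and Janssens
\cite{CJ} have given a second proof through the pentagon equation, and have
studied the related set-theoretical bases in infinite dimension.

The examples that motivate \cite{LYZ} lie outside this classification. They
include Zelevinsky's Hopf algebras built from representations of $S_n$ and
$GL_n(F_q)$ \cite{Z}, and Lusztig's modified quantum groups \cite{L}. These are
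infinite dimensional, and their bases are only {\em nearly positive}: the
antipode is allowed to have negative coefficients. In these examples positivity
comes from representation theory or geometry. This leaves the question of which
infinite dimensional Hopf algebras have a nearly positive basis at all.

We prove three theorems on this question. The first (Theorem \ref{main}) is a
classification. Suppose the coradical of $H$ is the coordinate ring of a real
reductive group $K$ of positive dimension. Then $H$ has a nearly positive basis
exactly when $K$ is not compact. Thus the answer depends only on the coradical,
and $K$ need not be split. The algebra $H$ need not be commutative, cocommutative,
graded or finitely generated.

The second (Theorem \ref{exist}) is an existence criterion with no commutativity
assumption. It applies to quantized enveloping algebras and quantized function
algebras of all types. It also applies to $H\otimes\R[t,t^{-1}]$ for {\em every}
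real Hopf algebra $H$ of countable dimension. So the rigidity found in
\cite{LYZ} has no counterpart for nearly positive bases, already in
Gelfand--Kirillov dimension one.

The third (Theorem \ref{conn}) treats commutative or cocommutative Hopf algebras
with trivial coradical. Together with the first, it shows that the coordinate
ring of a connected real linear algebraic group $G$ has a nearly positive basis
if and only if $G$ is unipotent or contains a nontrivial split torus.

The construction rests on a classical idea from Perron--Frobenius theory, that an
operator with a simple dominant eigenvalue preserves narrow cones. See \cite{Be}
for this idea in linear groups, and \cite{KM} for Perron--Frobenius theory in
positively based algebras. Our task is to make such cones simplicial, and
compatible with product and coproduct at the same time. The obstruction in the
compact case comes from P\'olya's theorem on positive forms, whose use in ordered
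rings is familiar from Handelman's work \cite{Ha}. The third theorem is a version
of Cauchy's method of majorants.

Our bases depend on choices, and their structure constants are real numbers that
need not be integers. They are not substitutes for canonical bases. Apart from
Theorem \ref{conn}, we do not classify the case $\dim K=0$.

Section 2 contains the definitions, the first two theorems and some consequences.
Section 3 constructs the bases. Section 4 proves the obstruction and completes
the classification. Section 5 treats trivial coradical and algebraic groups.

\section{Nearly Positively Based Hopf Algebras}

A basis $B$ of a real or complex Hopf algebra $H$ is {\em nearly positive} if
\begin{enumerate}
\item $1$ has non-negative coordinates, and $\epsilon(b)\geq 0$ for all $b\in B$;
\item $bb'$ has non-negative coordinates for all $b,b'\in B$;
\item $\Delta(b)$ has non-negative coordinates in $B\otimes B$ for all $b\in B$.
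\end{enumerate}
In the complex case the real span of $B$ is a real form of $H$. It is stable
under the antipode because the antipode is unique. We therefore work over $\R$.
We say that $x\in H$ {\em contains} $b\in B$ if its $b$-coordinate is not zero,
and use the same word in tensor powers of $H$.

We call $B$ {\em augmented} if $1\in B$ and $\epsilon(b)=0$ for all other
$b\in B$. The bases of irreducible characters in Zelevinsky's algebras are
augmented. Here is an example closer to our construction. In
$\cO(SL_2)=\R[a,b,c,d]/(ad-bc-1)$ put $\alpha=a-1$ and $\delta=d-1$. Then
$bc=\alpha\delta+\alpha+\delta$, and
\begin{align*}
\Delta(\alpha)&=\alpha\otimes 1+1\otimes\alpha+\alpha\otimes\alpha+b\otimes c,\\
\Delta(b)&=b\otimes 1+1\otimes b+\alpha\otimes b+b\otimes\delta,
\end{align*}
with similar formulas for $\delta$ and $c$. So the monomials
$\alpha^i\delta^jb^k$ and $\alpha^i\delta^jc^k$ form an augmented nearly positive
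basis.

The {\em coradical} $W_0$ of a coalgebra $W$ is the sum of its simple
subcoalgebras. Suppose that $H$ has countable dimension and that $H_0$ is a
commutative Hopf subalgebra. Then $H_0$ is a union
\[
\cO(K_1)\subset\cO(K_2)\subset\cdots
\]
of coordinate rings of reductive linear algebraic groups over $\R$, not
necessarily connected. We write $H_0=\cO(K)$, where $K$ is the inverse limit. We
say $\dim K>0$ if some $K_i$ has positive dimension. We call $K$ {\em compact} if
every $K_i(\R)$ is compact. If $H_0$ is finitely generated, these words have
their usual meaning.

\begin{thm}\label{main}
Let $H$ be a real Hopf algebra of countable dimension whose coradical is a
commutative Hopf subalgebra $\cO(K)$, with $\dim K>0$. The following are
equivalent.

$(1)$ $H$ has a nearly positive basis.

$(2)$ $H$ has an augmented nearly positive basis.

$(3)$ $K$ is not compact.
\end{thm}

The existence part follows from a more general statement. Let $\R[\Q]$ be the
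group algebra of $\Q$, with basis $\{t^a:a\in\Q\}$. A Hopf algebra map
$\pi:A\to\R[\Q]$ makes every $A$-comodule $\Q$-graded. We call the degrees that
occur its {\em weights}.

\begin{thm}\label{exist}
Let $H$ be a real Hopf algebra of countable dimension, $A$ a Hopf subalgebra
containing $H_0$, and $\pi:A\to\R[\Q]$ a Hopf algebra map. Suppose there is a
finite dimensional $A$-comodule $V$ such that

$(1)$ all tensor powers of $V$ are semisimple;

$(2)$ the largest weight of $V$ is positive and has multiplicity one.

\noindent Then $H$ has an augmented nearly positive basis.
\end{thm}

\begin{cor}\label{examples}
The following have augmented nearly positive bases.

$(1)$ $H\otimes\R[t,t^{-1}]$, for any real Hopf algebra $H$ of countable
dimension.

$(2)$ Any pointed real Hopf algebra of countable dimension whose group of
group-like elements has a nonzero homomorphism to $\Q$. In particular,
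$U_q(\mathfrak g)$ for a symmetrizable Kac--Moody algebra $\mathfrak g$ and real
$q\neq 0,\pm1$.

$(3)$ The quantized function algebra $\cO_q(G)$ of a simply connected simple
group $G$, for real $q>0$.
\end{cor}

\pf In (1), take for $A$ the whole algebra, $\pi=\epsilon\otimes{\rm id}$, and
$V=\R(1\otimes t)$. In (2), take for $A$ the coradical, and let $V$ be spanned by
a group-like element of positive weight. In (3), the algebra is cosemisimple and
maps onto the group algebra of the weight lattice \cite{J}. Compose this map with
the height function, and take for $V$ any nontrivial simple comodule.
\done

If $H$ is finite dimensional, then it is the largest finite dimensional Hopf
subalgebra of $H\otimes\R[t,t^{-1}]$. So a classification of nearly positively
based Hopf algebras of Gelfand--Kirillov dimension one would contain that of all
finite dimensional real Hopf algebras. If $H$ is a complex Hopf algebra of
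countable dimension and $\bar H$ is its complex conjugate, then
$H\otimes\bar H$ has a real form given by the flip. Hence
$H\otimes\bar H\otimes\C[t,t^{-1}]$ has a nearly positive basis.

\section{Construction of the Bases}

In this section we prove Theorem \ref{exist}. We first filter $H$ so that each
step has a distinguished rank one idempotent. Then we build the dual basis step
by step, keeping the new elements close to that idempotent.

A {\em dominant filtration} of $H$ is a sequence
$\R1=F_0\subset F_1\subset\cdots$ of finite dimensional subcoalgebras with union
$H$. It comes with decompositions $F_n=C_n\oplus F_n'$ into subcoalgebras and
linear forms $\phi_n\in F_n^*$, for $n\geq1$, such that
\begin{itemize}
\item[(D1)] $F_{n-1}\subset F_n'$ and $F_mF_n\subset F_{m+n}$;
\item[(D2)] $C_n^*$ is a full real matrix algebra, $\phi_n$ restricts to an
idempotent of rank one in it, and $\phi_n(F_n')=0$;
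\item[(D3)] $\phi_{m+n}(xy)=\phi_m(x)\phi_n(y)$ for $x\in F_m$, $y\in F_n$ and
$m,n\geq 1$.
\end{itemize}

\begin{lem}\label{filt}
Under the assumptions of Theorem \ref{exist}, $H$ has a dominant filtration.
\end{lem}

\pf For a finite dimensional subcoalgebra $W\subset H$ we have $W_0\subset A$.
Let $\deg W$ be the largest exponent of $t$ in $\pi(W_0)$, with
$\deg 0=-\infty$. The coradical of $W+W'$ is $W_0+W_0'$. The coradical of $WW'$
lies in $W_0W_0'$, since $WW'$ is a quotient of the coalgebra $W\otimes W'$ (see
\cite[5.1.10 and 5.3.5]{Mo}). Therefore
\begin{equation}\label{deg}
\deg(W+W')=\max(\deg W,\deg W'),\qquad \deg(WW')\leq\deg W+\deg W'.
\end{equation}

Let $w>0$ be the largest weight of $V$. Write $C(U)$ for the coalgebra of matrix
coefficients of a comodule $U$, and put $C=C(V)$. Then $\deg C=w$ and
$C^n=C(V^{\otimes n})$.

Choose finite dimensional subcoalgebras $\R1=W_1\subset W_2\subset\cdots$ with
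union $H$. By repeating terms, we may assume $\deg W_j<jw$ for all $j$. Give $C$
the index $1$ and $W_j$ the index $j$. Let $Z_n$ be the sum of all products of
these subcoalgebras that have total index $n$ and at least one factor $W_j$. Put
\[
F_n=C^n+Z_n .
\]
These are finite dimensional subcoalgebras, and their union is $H$ because
$W_n\subset Z_n$. From the definition and (\ref{deg}),
\begin{equation}\label{Z}
\deg Z_n<nw,\qquad F_{n-1}=W_1F_{n-1}\subset Z_n,\qquad
Z_mF_n+F_mZ_n\subset Z_{m+n}.
\end{equation}

The largest weight of $V^{\otimes n}$ is $nw$, with multiplicity one. So
$V^{\otimes n}=V_n\oplus V_n'$, where $V_n$ is simple with largest weight $nw$
and all weights of $V_n'$ are smaller. The division algebra of comodule
endomorphisms of $V_n$ acts on the one dimensional top weight space, so it is
$\R$. Hence $C_n=C(V_n)$ is a simple coalgebra with $C_n^*=\End_{\R}(V_n)$.

Put $F_n'=C(V_n')+Z_n$. Since $\deg F_n'<nw=\deg C_n$, the simple coalgebra $C_n$
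is not contained in $F_n'$. Therefore $F_n=C_n\oplus F_n'$, and (D1) follows from
(\ref{Z}).

For $x\in C^n$, let $\psi_n(x)$ be the coefficient of $t^{nw}$ in $\pi(x)$. It
vanishes on $C(V_n')$, and acts on $V_n$ as the projection onto the top weight
space. Define $\phi_n$ to be $\psi_n$ on $C_n$ and zero on $F_n'$. Then (D2)
holds, $\phi_n=\psi_n$ on $C^n$, and $\phi_n(Z_n)=0$. By (\ref{Z}), it is enough
to check (D3) for $x\in C^m$ and $y\in C^n$. There it says that top coefficients
multiply.
\done

The next lemma is the inductive step, written on the dual side. Algebras in it
need not have units.

\begin{lem}\label{cone}
Let $E=\End(U)\times E'$ be a product of finite dimensional real algebras. Let
$\phi\in\End(U)$ be an idempotent of rank one, which we identify with $(\phi,0)$.
Let $J$ be an ideal of $E'$ such that $E'/J$ has a basis
$\bar\beta_1,\dots,\bar\beta_s$ with non-negative structure constants. Let
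$\cal Z$ be a finite set of linear forms on $E$ that are positive at $\phi$.

Then $E$ has a basis, consisting of a basis $\cal D$ of $\End(U)\times J$ and
lifts of $\bar\beta_1,\dots,\bar\beta_s$, such that

$(1)$ the structure constants are non-negative;

$(2)$ all coordinates of $\phi$ with respect to $\cal D$ are strictly positive;

$(3)$ every form in $\cal Z$ is positive on every element of the basis.
\end{lem}

\pf Write $\phi=v\otimes f$, with $v\in U$, $f\in U^*$ and $f(v)=1$. Let
$r=\dim U$ and $p=\dim J$. Choose affinely independent families, each with sum
zero,
\[
u_1,\dots,u_r\in\ker f,\qquad g_1,\dots,g_r\in v^{\perp}\subset U^*,\qquad
a_0,\dots,a_p\in J.
\]
The convex hull $\Sigma$ of the $a_k$ is a neighborhood of $0$ in $J$. For
$\eta>0$ put
\[
v_i=v+\eta u_i,\qquad f_j=f+\eta g_j,\qquad e_{ij}=v_i\otimes f_j .
\]
The $v_i$ and the $f_j$ are bases of $U$ and $U^*$. So the $e_{ij}$ form a basis
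of $\End(U)$, and
\begin{equation}\label{rules}
e_{ij}e_{kl}=f_j(v_k)e_{il},\qquad
\phi e_{kl}=\frac1r\sum_ie_{il},\qquad
e_{ij}\phi=\frac1r\sum_le_{il},\qquad
\phi=\frac1{r^2}\sum_{i,j}e_{ij}.
\end{equation}
Let $\cal D$ consist of the $r^2+p$ elements
\[
(e_{ij},0)\quad\mbox{for }(i,j)\neq(1,1),\qquad\qquad
(e_{11},\eta a_k)\quad\mbox{for }0\leq k\leq p .
\]
This is a basis of $\End(U)\times J$, and (2) holds by (\ref{rules}) and
$\sum a_k=0$. The cone spanned by $\cal D$ is
\[
P=\Big\{\Big(\sum c_{ij}e_{ij},\,a\Big):\ \mbox{all }c_{ij}\geq0,\ \
a\in c_{11}\eta\Sigma\Big\}.
\]

As $\eta\to0$, the elements of $\cal D$ tend to $\phi$ and the numbers
$f_j(v_k)$ tend to $1$. Fix $\eta$ so small that the forms in $\cal Z$ are
positive on $\cal D$, all $f_j(v_k)\geq\frac12$, and all
$\eta a_ka_l\in\frac12\Sigma$. Then the product of two elements of $\cal D$ lies
in $P$. Indeed, it is either a positive multiple of some $(e_{il},0)$, or it is
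$(f_1(v_1)e_{11},\eta^2a_ka_l)$.

Choose lifts $\beta_j\in E'$ of $\bar\beta_j$, and put
$\tilde\beta_j=(\lambda\phi,\beta_j)$. We show that these complete the basis for
all large $\lambda$. For $(e_{kl},a)\in{\cal D}$,
\[
\tilde\beta_j\cdot(e_{kl},a)=\Big(\frac{\lambda}{r}\sum_ie_{il},\ \beta_ja\Big).
\]
If $a=0$, this is in $P$. Otherwise $(k,l)=(1,1)$, the coefficient of $e_{11}$ is
$\lambda/r$, and $\beta_ja\in J$ does not depend on $\lambda$. So the product is
in $P$ for large $\lambda$. The product in the other order is treated in the same
way.

Next, $\beta_i\beta_j=\sum_lc_{ij}^l\beta_l+a_{ij}$ with $c_{ij}^l\geq0$ and
$a_{ij}\in J$. Hence
\[
\tilde\beta_i\tilde\beta_j=\sum_lc_{ij}^l\tilde\beta_l+
\Big(\big(\lambda^2-\lambda\sum_lc_{ij}^l\big)\phi,\ a_{ij}\Big),
\]
and the last term is in $P$ for large $\lambda$. This proves (1). Finally,
$z(\tilde\beta_j)=\lambda z(\phi)+z(0,\beta_j)$ is positive for $z\in{\cal Z}$
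and large $\lambda$. This proves (3).
\done

\begin{lem}\label{induct}
A Hopf algebra with a dominant filtration has an augmented nearly positive basis.
\end{lem}

\pf Put $I_n=F_n\cap\ker\epsilon$ and $E_n=\{f\in F_n^*:f(1)=0\}$. Then $E_n$ is
an ideal of the convolution algebra $F_n^*$, and it is the dual space of $I_n$.
We construct bases $\emptyset=B_0\subset B_1\subset\cdots$ of
$I_0\subset I_1\subset\cdots$. Elements of $B_n-B_{n-1}$ are said to have
{\em level} $n$. We require that
\begin{itemize}
\item[(a)] the basis of $E_n$ dual to $B_n$ has non-negative structure constants;
\item[(b)] $\phi_n(b)>0$ for every $b$ of level $n$;
\item[(c)] if the levels of $b$ and $b'$ add up to $n$, then $bb'$ has
non-negative coordinates in $B_n$.
\end{itemize}

Suppose $B_{n-1}$ has been constructed. Since $1\in F_{n-1}\subset F_n'$, we have
a product of algebras $E_n=C_n^*\times E'$, where $E'$ consists of the forms on
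$F_n'$ that vanish at $1$. Restriction is a surjective algebra map
$E'\to E_{n-1}$. Let $J$ be its kernel, and let $\bar\beta_j$ be the basis of
$E_{n-1}$ dual to $B_{n-1}$.

Let $\cal Z$ be the finite set of products $bb'$ with $b,b'\in B_{n-1}$ whose
levels add up to $n$. These lie in $I_n$, so they are linear forms on $E_n$. By
(D3) and (b) at the lower levels, they are positive at $\phi_n$.

Apply Lemma \ref{cone}, and let $B_n$ be the basis of $I_n$ dual to the resulting
basis of $E_n$. The elements of $\cal D$ vanish on $I_{n-1}$, and the other basis
elements restrict to the $\bar\beta_j$. Therefore $B_{n-1}\subset B_n$, and the
elements of level $n$ are dual to $\cal D$. Statements (1), (2), (3) of the lemma
are now (a), (b), (c).

Put $B=\{1\}\cup\bigcup_nB_n$. This is an augmented basis of $H$, and its
products are non-negative by (c). The basis of $F_n^*$ dual to $\{1\}\cup B_n$
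consists of the unit $\epsilon$ and the basis in (a). Its structure constants are
those of $\Delta$ on $F_n$, and they are non-negative.
\done

Theorem \ref{exist} follows from Lemmas \ref{filt} and \ref{induct}.

\section{Classification by the Coradical}

We now prove Theorem \ref{main}. We use three standard facts about linear
algebraic groups over $\R$ (see \cite[\S\S18, 22, 24]{Bo}).
\begin{itemize}
\item[(G1)] The real points of a connected group are Zariski dense.
\item[(G2)] A reductive group has a compact group of real points if and only if
it contains no copy of the multiplicative group ${\bf G}_m$.
\item[(G3)] Under a surjection of reductive groups, every homomorphism from
${\bf G}_m$ to the target has a positive multiple that lifts.
\end{itemize}

\begin{lem}\label{suff}
If $H$ has countable dimension, $H_0=\cO(K)$, and $K$ is not compact, then $H$
has an augmented nearly positive basis.
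\end{lem}

\pf After dropping some terms, we may assume by (G2) that $K_1$ contains
${\bf G}_m$. This gives a Hopf algebra map
$\cO(K_1)\to\R[t,t^{-1}]\subset\R[\Q]$. By (G3), it extends successively to all
$\cO(K_i)$, with fractional exponents allowed. So we obtain $\pi:H_0\to\R[\Q]$.

A faithful $K_1$-module $M$ has a nonzero weight. After replacing $t$ by $t^{-1}$
if necessary, its largest weight $a$ is positive. Let $k$ be the multiplicity of
$a$. Then $V=\Lambda^kM$ has largest weight $ka$, with multiplicity one. All
$H_0$-comodules are semisimple, so Theorem \ref{exist} applies with $A=H_0$.
\done

For the converse, let $B$ be a nearly positive basis of $H$. The coradical need
not be spanned by elements of $B$. The next two lemmas provide a substitute.

\begin{lem}\label{based}
Every finite subset of $H$ lies in a finite dimensional subcoalgebra spanned by
elements of $B$.
\end{lem}

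\pf For $b\in B$, let $B(b)$ be the finite set of $c\in B$ such that
$\Delta^{(2)}(b)=(\Delta\otimes1)\Delta(b)$ contains some $x\otimes c\otimes y$.
The counit axiom gives $b\in B(b)$.

Let $c\in B(b)$, with $x,y$ as above, and suppose $\Delta(c)$ contains
$c'\otimes c''$. There is no cancellation, so $\Delta^{(3)}(b)$ contains
$x\otimes c'\otimes c''\otimes y$. Writing $\Delta^{(3)}$ as
$(1\otimes1\otimes\Delta)\Delta^{(2)}$ shows that $c'\in B(b)$. Writing it as
$(\Delta\otimes1\otimes1)\Delta^{(2)}$ shows that $c''\in B(b)$. Thus $B(b)$
spans a subcoalgebra, and a finite sum of these does what is required.
\done

\begin{lem}\label{interior}
Let $C$ be a subcoalgebra spanned by a finite subset $B_C$ of $B$. Let $B'$ be
the set of elements of $B_C$ contained in some element of the coradical $C_0$.

$(1)$ A non-negative combination of the forms $b^*$, $b\in B'$, that vanishes on
$C_0$ is zero.

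$(2)$ Some $s\in C_0$ has strictly positive coordinates at all elements of $B'$.
\end{lem}

\pf The algebra $C^*$ has non-negative structure constants in the dual basis of
$B_C$. Let ${\rm tr}(x)$ be the trace of left multiplication by $x$ on $C^*$. It
is non-negative if $x$ has non-negative coordinates. The annihilator of $C_0$ is
the Jacobson radical of $C^*$. In characteristic zero, this radical is
$\{x:{\rm tr}(xy)=0\mbox{ for all }y\}$.

Suppose $x=\sum_{b\in B'}x_bb^*$ vanishes on $C_0$, with all $x_b\geq0$. For any
$b\in B'$ and $c\in B_C$,
\[
0\leq x_b\,{\rm tr}(b^*c^*)\leq{\rm tr}(xc^*)=0 .
\]
If $x_b>0$, it follows that $b^*$ is in the radical, and hence vanishes on $C_0$.
This contradicts $b\in B'$, and proves (1).

If the subspace $C_0$ of $\R^{B'}$ missed the open positive orthant, a separating
hyperplane would give a nonzero non-negative form vanishing on $C_0$. So (1)
implies (2).
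\done

We also use P\'olya's theorem \cite[Theorem 56]{HLP}: if a real homogeneous
polynomial $Q(X_1,\dots,X_m)$ is positive at every nonzero point with
non-negative coordinates, then for large $k$ every monomial of degree
$k+\deg Q$ has a strictly positive coefficient in $(X_1+\cdots+X_m)^kQ$. By
rescaling the variables, the sum may be replaced by any linear form with strictly
positive coefficients.

\begin{lem}\label{nec}
Suppose $H_0=\cO(K)$ with $K$ compact. If $H$ has a nearly positive basis, then
$\dim K=0$.
\end{lem}

\pf Suppose some $\cO(K_i)$ is infinite dimensional. By Lemma \ref{based}, there
is a subcoalgebra $C$, spanned by finitely many elements of $B$, that contains a
set of generators of $\cO(K_i)$. Then $C_0=C\cap H_0$ generates an infinite
dimensional subalgebra. Take $B'$ and $s$ as in Lemma \ref{interior}. Since $C_0$
lies in the span of $B'$, we get a contradiction once we show that $B'$ generates
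a finite dimensional subalgebra.

We have $C_0\subset\cO(L)$ for some $L=K_j$, and $C_0$ is the space of matrix
coefficients of a finite dimensional $L$-module $M$. Let $L^\circ$ be the identity
component. Choose an inner product on $M$ invariant under the compact group
$L^\circ(\R)$. Let $u_{kl}$ be the matrix coefficients in an orthonormal basis.
The function
\[
z=\sum_{k,l}u_{kl}^2\in\cO(L)
\]
is invariant under translation by $L^\circ(\R)$, hence under $L^\circ$ by (G1).
So $z$ lies in the finite dimensional algebra $\cO(L/L^\circ)$. In particular,
for some $d\geq1$,
\begin{equation}\label{alg}
z^d\in{\rm span}\{1,z,\dots,z^{d-1}\}.
\end{equation}

Now regard the elements of $B'$ as commuting variables, so that the elements of
$C_0$ are linear forms in them. Let $Q$ be the quadratic form $\sum u_{kl}^2$ in
these variables. The $u_{kl}$ span $C_0$. By Lemma \ref{interior}(1), $Q$ is
therefore positive at every nonzero point with non-negative coordinates. By
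P\'olya's theorem, for some $h$ all monomials of degree $n=h+2d$ have strictly
positive coefficients in $s^hQ^d$.

View $s^hQ^d$ as a symmetric tensor in $C_0^{\otimes n}$. Then it has a strictly
positive coordinate at every $b_1\otimes\cdots\otimes b_n$ with $b_i\in B'$.
Apply the multiplication of $H$ to this tensor. The elements of $C_0$ commute in
$H$, so we obtain
\begin{equation}\label{polya}
s^hz^d=\sum_{b_1,\dots,b_n\in B'}\mu_{b_1\dots b_n}\,b_1\cdots b_n,
\qquad\mbox{all }\mu_{b_1\dots b_n}>0 .
\end{equation}
(The elements of $B'$ themselves need not commute in $H$.)

Let $T_m\subset B$ be the finite set of elements contained in a product of at
most $m$ elements of $B'$, the empty product included. By (\ref{alg}), the left
side of (\ref{polya}) is in the span of $T_{n-1}$. There is no cancellation on
the right side. Hence $T_n=T_{n-1}$.

This propagates. Suppose $T_m=T_{m-1}$. Let $x$ be a product of $m$ elements of
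$B'$, and let $b\in B'$. Each $c\in B$ contained in $x$ is contained in a shorter
product $x'$. By positivity, every element contained in $cb$ is contained in
$x'b$, and so lies in $T_m$. Thus $T_{m+1}=T_m$.

The subalgebra generated by $B'$ therefore lies in the span of $T_{n-1}$. This is
the required contradiction.
\done

In Theorem \ref{main}, Lemma \ref{suff} shows that (3) implies (2), and Lemma
\ref{nec} shows that (1) implies (3). Since (2) implies (1), the theorem is
proved.

\section{Connected Hopf Algebras and Algebraic Groups}

A Hopf algebra is {\em connected} if its coradical is $\R1$. There is then only
one simple comodule, so Theorem \ref{exist} does not apply. In the two classical
cases we can change coordinates instead.

\begin{thm}\label{conn}
The following real Hopf algebras have augmented nearly positive bases.

$(1)$ Every connected commutative Hopf algebra of countable dimension.

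$(2)$ Every connected cocommutative Hopf algebra, that is, the enveloping algebra
of any real Lie algebra.
\end{thm}

\pf (1) Such an $H$ is an increasing union of coordinate rings of unipotent
groups. Refine the kernels of the maps between these groups by central series
with one dimensional quotients. This gives $H=\R[x_1,x_2,\dots]$, on finitely or
countably many variables, with $\epsilon(x_i)=0$ and
\[
\bar\Delta(x_i):=\Delta(x_i)-x_i\otimes1-1\otimes x_i
=\sum c_{m,m'}\,m\otimes m'.
\]
Here $m$ and $m'$ run over nonconstant monomials in $x_1,\dots,x_{i-1}$.

Assume that the coproducts of $x_1,\dots,x_{i-1}$ have non-negative coefficients.
Then so does $\bar\Delta(mm')$, and its coefficient at $m\otimes m'$ is at least
$1$. Replacing $x_i$ by $x_i+\sum|c_{m,m'}|\,mm'$ therefore makes
$\bar\Delta(x_i)$ non-negative. We do this for $i=1,2,\dots$ in turn, expressing
each $\bar\Delta(x_i)$ in the variables already chosen. The monomials in the new
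variables form the required basis.

(2) Choose a basis of the Lie algebra $\mathfrak g$. The monomials form an
augmented basis of the symmetric algebra $S=S(\mathfrak g)$, and the usual
coproduct of $S$ is non-negative in it. Symmetrization identifies $U(\mathfrak g)$
with $S$ as a coalgebra. Let $*$ be the transported product. For monomials $a,b$
it satisfies
\begin{equation}\label{lead}
a*b=ab+\mbox{terms of lower degree}.
\end{equation}

Let $p:S\to\mathfrak g$ be the projection and put $\Phi(a,b)=p(a*b)$. Every
$c\in S$ equals $\sum_{k\geq0}\frac1{k!}\,p(c_{(1)})\cdots p(c_{(k)})$, where the
term $k=0$ is $\epsilon(c)$. Since $*$ is a coalgebra map,
\[
a*b=\sum_{k\geq0}\frac1{k!}\,\Phi(a_{(1)},b_{(1)})\cdots\Phi(a_{(k)},b_{(k)}).
\]
So it is enough to arrange that $\Phi(a,b)$ has non-negative coordinates for all
monomials $a,b$. This is automatic if $a=1$ or $b=1$.

Suppose it holds whenever $\deg a+\deg b<n$, where $n\geq2$. For a linear map
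$q:S^n(\mathfrak g)\to\mathfrak g$, extended by zero in other degrees, define
\[
\Psi(c)=\sum_{k\geq0}\frac1{k!}\,(p+q)(c_{(1)})\cdots(p+q)(c_{(k)}).
\]
This is a coalgebra automorphism of $S$ that preserves leading terms. It is the
identity in degrees less than $n$, and $\Psi(c)=c+q(c)$ in degree $n$.

Replace $*$ by $\Psi\circ*\circ(\Psi^{-1}\otimes\Psi^{-1})$. Then (\ref{lead})
still holds. For nonconstant monomials $a,b$, the value $\Phi(a,b)$ is unchanged
if $\deg a+\deg b<n$, and becomes $\Phi(a,b)+q(ab)$ if $\deg a+\deg b=n$. A
monomial $c$ has only finitely many factorizations $c=ab$. So we can choose each
$q(c)$ to make all these values non-negative.

We do this for $n=2,3,\dots$. On elements of any bounded degree, the composite of
the automorphisms is eventually constant. The limit is a coalgebra isomorphism
$U(\mathfrak g)\cong S$ under which the monomials form a nearly positive basis.
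\done

Combining the theorems, we obtain the classification for algebraic groups.

\begin{cor}
Let $G$ be a connected linear algebraic group over $\R$. Then $\cO(G)$ has a
nearly positive basis if and only if $G$ is unipotent or contains ${\bf G}_m$. In
that case the basis can be taken to be augmented.
\end{cor}

\pf The coradical of $\cO(G)$ is $\cO(K)$, where $K$ is the quotient of $G$ by
its unipotent radical. If $K$ is trivial, apply Theorem \ref{conn}. Otherwise
$\dim K>0$, and Theorem \ref{main} applies. By (G2) and the Levi decomposition,
$K$ is not compact if and only if $G$ contains ${\bf G}_m$.
\done

For instance, the coordinate rings of the real groups $SL_2(\C)$, $SO(n,1)$ and
$SL_2(\R)\times SU(2)$ have nearly positive bases. Those of $SU(2)$ and of the
Euclidean groups $SO(n)\ltimes\R^n$, $n\geq2$, have none.

\end{document}
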